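\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Minimal slopes on K\"ahler surfaces via Yau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

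\begin{abstract}
Datar, Mete and Song showed that the $J$-equation and the deformed Hermitian Yang-Mills equation on a compact K\"ahler surface have unique singular solutions, with no stability assumption, once the topological slope is replaced by an optimal one. We give one short proof of both theorems. The optimal slope comes from a finite dimensional maximization, the solution is built from a limit of Yau's smooth metrics, and uniqueness follows from an integration by parts against these metrics. We do not use the volume function, the existence of Zariski decompositions, or the solution of Monge-Amp\`ere equations in big classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $(X,\omega)$ be a connected compact K\"ahler surface, let $\be$ be the class of $\omega$, and let $\al\in H^{1,1}(X,\RR)$. We study the equation
\begin{equation}\label{eq:model}
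\chi^2-\ka\,\omega^2=2s\,\chi\wedge\omega,\qquad \chi\in\al,
\end{equation}
where $s$ is a constant. For $\ka=0$ this is the $J$-equation of Donaldson \cite{Don} and Chen \cite{Chen}, and for $\ka=1$ it is the deformed Hermitian Yang-Mills (dHYM) equation \cite{JY}. As observed in \cite{Chen,JY}, completing the square turns it into the Monge-Amp\`ere equation
$$(\chi-s\omega)^2=(s^2+\ka)\,\omega^2 .$$
For a smooth solution $s$ is fixed by integration, and Yau's theorem \cite{Yau} provides one when $\al-s\be$ is K\"ahler. Datar, Mete and Song \cite{DMS} discovered that a canonical singular solution exists even when this condition fails, provided that $s$ is optimized over all ways of removing an effective divisor from $\al$.

The purpose of this note is to give a simpler proof of their result, which consists of Theorems \ref{thm:J} and \ref{thm:dhym} below. The results of \cite{DMS} on flows and bubbling for projective bundles are not considered here. Throughout, curves are reduced and irreducible, divisors have real coefficients, modifications are smooth, and $\langle\,\cdot\,\rangle$ is the non-pluripolar product.

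\subsection{The $J$-equation}

In this subsection $\al$ is a K\"ahler class.

\begin{defn}
The \emph{$J$-slope} and the \emph{minimal $J$-slope} are
$$\mu=2\frac{\al\cdot\be}{\al^2},\qquad \zeta_{min}=\inf_{\pi,D}\,2\frac{(\pi^*\al-D)\cdot\pi^*\be}{(\pi^*\al-D)^2}.$$
Here $\pi:X'\to X$ is a modification and $D$ is an effective divisor on $X'$ with $\pi^*\al-D$ big and nef. The triple $(X,\al,\be)$ is \emph{$J$-slope semi-stable} if $\be\cdot C\le\mu\,\al\cdot C$ for all curves $C$, and \emph{unstable} otherwise.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{DMS}}]\label{thm:J}
Exactly one K\"ahler current $\sT\in\al$ satisfies
\begin{equation}\label{eq:J}
2\langle\sT\wedge\omega\rangle=\zeta_{min}\langle\sT^2\rangle .
\end{equation}
In addition:
\begin{enumerate}
\item $\zeta_{min}=2(\al-N)\cdot\be/(\al-N)^2$ for an effective divisor $N$ on $X$ itself, with $\al-N$ K\"ahler.
\item $\zeta_{min}<\mu$ if and only if $(X,\al,\be)$ is $J$-slope unstable.
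\end{enumerate}
\end{thm}

The argument written in \cite{DMS} gives uniqueness among currents with $\sT\ge\omega/\zeta_{min}$. We prove it among all K\"ahler currents, as stated. That the lower bound is automatic was shown by Liu \cite{Liu}.

The higher dimensional analogues conjectured in \cite{DMS} are now known. Murakami \cite{Mur} constructed weak solutions in the semi-stable case, Fu \cite{Fu} proved the analogue of (2), and Liu \cite{Liu} proved existence and uniqueness in general. Liu's proof uses Bergman kernel regularization and smooth $J$-equations on modifications.

\subsection{The deformed Hermitian Yang-Mills equation}

Now we only assume that $\al\cdot\be>0$.

\begin{defn}
The angles $\vartheta,\theta_{min}\in(0,\pi)$ are given by
$$\cot\vartheta=\frac{\al^2-\be^2}{2\al\cdot\be},\qquad
\cot\theta_{min}=\sup_{\pi,D}\frac{(\pi^*\al-D)^2-\be^2}{2(\pi^*\al-D)\cdot\pi^*\be}.$$
Here $D$ is an effective divisor on a modification $\pi:X'\to X$ with $(\pi^*\al-D)\cdot\pi^*\be>0$. The triple $(X,\al,\be)$ is \emph{dHYM-semi-stable} if $\al-(\cot\vartheta)\be$ has non-negative intersection with all curves and all K\"ahler classes.
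\end{defn}

The last condition is \cite[Definition 1.8]{DMS} written out in dimension two. As in \cite{DMS}, products involving a current $\sT\ge s\omega$ are defined by writing $\sT=\Theta+s\omega$ and expanding.

\begin{thm}[{\cite[Theorem 1.10]{DMS}}]\label{thm:dhym}
Exactly one closed current $\sT\in\al$ satisfies $\sT\ge(\cot\theta_{min})\,\omega$ and
\begin{equation}\label{eq:dhym}
\mathrm{Re}\langle(\sT+\sqrt{-1}\omega)^2\rangle=(\cot\theta_{min})\,\mathrm{Im}\langle(\sT+\sqrt{-1}\omega)^2\rangle .
\end{equation}
The supremum defining $\theta_{min}$ is attained by a divisor on $X$ itself. We have $\cot\theta_{min}\ge\cot\vartheta$, and equality holds exactly when $(X,\al,\be)$ is dHYM-semi-stable.
\end{thm}

\begin{rem}[Comparison with the proof in \cite{DMS}]
There the two equations are treated separately. In each case the slope is found as the root of an equation for $\mathrm{vol}(\al-s\be)$. This uses a bigness criterion, the continuity of the volume \cite{Bou02}, and for dHYM also its differentiability. The divisor is then taken from Boucksom's Zariski decomposition \cite{Bou04}. Existence and uniqueness are quoted from the solution of Monge-Amp\`ere equations in big classes \cite[Theorem A]{BEGZ}, which in turn rests on approximate Zariski decompositions, finite energy classes and Dinew's uniqueness argument.

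We use none of these. Our inputs are the Hodge index theorem, the Nakai criterion for surfaces, Yau's theorem, and the basic properties of Bedford-Taylor products. Two observations make this possible. First, the derivative of the slope along a curve $C$ is a negative multiple of $P\cdot C$, where $P=\al-N-s\be$. So maximizing the slope produces the constant $s$, the divisor $N$ and the nef class $P$ at the same time. Second, any solution differs from Yau's metric in the class $P+\vep\be$, plus $[N]$, by a potential whose Laplacian in that metric has total variation $O(\vep)$. This gives uniqueness, with no need to know anything in advance about the singularities of a solution.
\end{rem}

\section{The optimal slope}\label{sec:slope}

\subsection{The set-up and some elementary observations}

We treat both equations together. Either $\ka=0$ and $\al$ is K\"ahler, or $\ka=1$ and $\al\cdot\be>0$. Let
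$$\sP=\{\ga\in H^{1,1}(X,\RR)~|~\ga^2>0,\ \ga\cdot\be>0\}.$$
By the Hodge index theorem, the intersection form on $H^{1,1}(X,\RR)$ has signature $(1,h^{1,1}-1)$. Hence $\sP$ is a convex cone, $\ga^2\be^2\le(\ga\cdot\be)^2$ for every class $\ga$, and
\begin{equation}\label{eq:hodge}
\ga\cdot\delta>0,\quad (\ga\cdot\delta)^2\ge\ga^2\delta^2\qquad\text{if }\ga\in\sP,\ \delta^2\ge0,\ \delta\cdot\be>0 .
\end{equation}
For a class $\ga$ with $\ga\cdot\be>0$ we put
$$\sigma(\ga)=\frac{\ga^2-\ka\be^2}{2\ga\cdot\be},\qquad P(\ga)=\ga-\sigma(\ga)\be,\qquad \sigma_0=\sigma(\al).$$
Note that $t^2+\ka>0$ for all $t\ge\sigma_0$. A modification $\pi:X'\to X$ is a composition of point blow-ups, so $X'$ is K\"ahler. The notation above and the next lemma apply on $X'$ too, with $\pi^*\be$ in place of $\be$.

\begin{lem}\label{lem:elem}
Suppose that $\ga\cdot\be>0$. Then
\begin{gather}
(\ga-t\be)^2=(t^2+\ka)\be^2+2(\sigma(\ga)-t)\,\ga\cdot\be,\label{eq:square}\\
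\frac{d}{dt}\Big|_{t=0}\sigma(\ga-t\delta)=-\frac{P(\ga)\cdot\delta}{\ga\cdot\be},\label{eq:deriv}\\
\sigma(\ga)\le\frac{\ga\cdot\be}{2\be^2}-\frac{\ka\be^2}{2\ga\cdot\be}.\label{eq:upper}
\end{gather}
If $\sigma_0\le t\le\sigma(\ga)$, then $\ga-t\be\in\sP$.
\end{lem}

\begin{proof}
The two identities are direct computations, and \eqref{eq:upper} restates $\ga^2\be^2\le(\ga\cdot\be)^2$. If $\sigma_0\le t\le\sigma(\ga)$, then $(\ga-t\be)^2>0$ by \eqref{eq:square}, and $(\ga-t\be)\cdot\be\ge\frac12\ga\cdot\be>0$ by \eqref{eq:upper}.
\end{proof}

\subsection{The optimal divisor}

Call an effective divisor $D$ on $X$ \emph{admissible} if $(\al-D)\cdot\be>0$ and $\sigma(\al-D)\ge\sigma_0$. For such $D$ write $P_D=P(\al-D)$. By Lemma \ref{lem:elem}, $P_D\in\sP$.

\begin{prop}\label{prop:divisor}
There is an admissible divisor $N$ such that
\begin{equation}\label{eq:optimal}
P_N\cdot C\ge0\ \text{ for all curves }C,\qquad P_N\cdot N=0 .
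\end{equation}
\end{prop}

\begin{proof}
For a finite set $F$ of curves, let $K_F\subset\RR^F$ be the set of admissible divisors $D=\sum_{C\in F}a_CC$, $a_C\ge0$, with $P_D\cdot C\le0$ for all $C\in F$. Thus $K_\emptyset=\{0\}$.

If $K_F$ contains some $D$, then the classes of the curves in $F$ are linearly independent. Otherwise there are cohomologous effective divisors $A\ne0$ and $B$, supported on $F$, with no common component. Then $A^2=A\cdot B\ge0$ and $A\cdot\be>0$. So $P_D\cdot A>0$ by \eqref{eq:hodge}, contrary to $D\in K_F$. We may therefore fix a \emph{maximal} $F$ with $K_F\neq\emptyset$.

The set $K_F$ is bounded because $D\cdot\be<\al\cdot\be$. It is closed because \eqref{eq:upper} and $\sigma(\al-D)\ge\sigma_0$ keep $(\al-D)\cdot\be$ away from zero. Let $N$ maximize $\sigma(\al-D)$ over $D\in K_F$.

If $C\notin F$, then $P_N\cdot C>0$, since otherwise $N\in K_{F\cup\{C\}}$. It remains to show that $P_N\cdot C=0$ for $C\in F$. Suppose that $P_N\cdot C<0$, and let $D=N+tC$ with $t>0$ small. By \eqref{eq:deriv},
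$$h:=\sigma(\al-D)-\sigma(\al-N)>0,$$
so $D$ is admissible. By continuity $P_D\cdot C<0$, and for every other curve $C'\in F$,
$$P_D\cdot C'=P_N\cdot C'-t\,C\cdot C'-h\,\be\cdot C'\le0 .$$
Hence $D\in K_F$, which contradicts the choice of $N$.
\end{proof}

Let $N$ be any admissible divisor satisfying \eqref{eq:optimal}, and set $s=\sigma(\al-N)$ and $P=P_N$. Then
\begin{equation}\label{eq:decomp}
\al-s\be=P+N,\qquad P^2=(s^2+\ka)\be^2 .
\end{equation}

\begin{prop}\label{prop:max}
If $D$ is an effective divisor on a modification $\pi:X'\to X$ and $(\pi^*\al-D)\cdot\pi^*\be>0$, then $\sigma(\pi^*\al-D)\le s$.
\end{prop}

\begin{proof}
Suppose not, and let $Q=\pi^*\al-D-s\,\pi^*\be$. By Lemma \ref{lem:elem}, $Q$ lies in the cone $\sP$ of $X'$ and $Q^2>(s^2+\ka)\be^2=P^2$. So $Q\cdot\pi^*P>P^2$ by \eqref{eq:hodge}. However, \eqref{eq:decomp} and \eqref{eq:optimal} give
$$Q\cdot\pi^*P=(P+N)\cdot P-\pi_*D\cdot P\le P^2 .\qedhere$$
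\end{proof}

\begin{cor}\label{cor:semistable}
We have $s\ge\sigma_0$, with equality if and only if $(\al-\sigma_0\be)\cdot C\ge0$ for all curves $C$.
\end{cor}

\begin{proof}
The inequality holds as $N$ is admissible. If $(\al-\sigma_0\be)\cdot C\ge0$ for all $C$, then the zero divisor satisfies \eqref{eq:optimal}, and Proposition \ref{prop:max} applied to it gives $s\le\sigma_0$. If $(\al-\sigma_0\be)\cdot C<0$ for some $C$, then $s\ge\sigma(\al-tC)>\sigma_0$ for small $t>0$, by Proposition \ref{prop:max} and \eqref{eq:deriv}.
\end{proof}

\begin{rem}
In hindsight, \eqref{eq:decomp} is the Zariski decomposition that appears in \cite{DMS}. Enlarging a finite set of negative curves goes back to Zariski and Fujita \cite{Zar,Fuj}, and Bauer \cite{Bauer} obtains the decomposition of an effective divisor from a different maximality argument. See also \cite{KS} for the finiteness of destabilizing curves. What changes here is that the slope varies together with the divisor.
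\end{rem}

\section{Singular solutions as limits of Yau's metrics}\label{sec:MA}

\subsection{A review of non-pluripolar products}

Let $T$ be a closed positive $(1,1)$-current, locally $T=\ddbar u$. By definition, $\langle T^p\rangle$ is the increasing limit of $\one_{\{u>-k\}}(\ddbar\max(u,-k))^p$. We need the following basic facts \cite{BT82,BT87}, \cite[\S1.2]{BEGZ}.
\begin{itemize}
\item For locally bounded plurisubharmonic functions, $(\ddbar u)^2$ is weakly continuous under decreasing limits and locally uniform limits.
\item Non-pluripolar products are multilinear and put no mass on pluripolar sets. Also $\langle T\rangle=\one_{\{u>-\infty\}}T$.
\item They are local in the plurifine topology. In particular, if two potentials agree on $\{u>h\}$ with $h$ smooth, then so do their products.
\end{itemize}
If $T=\eta+\ddbar\varphi$ with $\eta$ a K\"ahler form on $X$, then applying locality to $\max(\varphi,-k)$ gives
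\begin{equation}\label{eq:mass}
\int_X\langle T^2\rangle\le\int_X\eta^2 .
\end{equation}
A subscript $\ac$ denotes the absolutely continuous part with respect to Lebesgue measure. Thus $T_\ac$ is a semi-positive form with $L^1$ coefficients and $T\ge T_\ac$. Products of such forms are taken pointwise.

The next lemma is known. It is proved for K\"ahler currents in \cite[\S2]{Liu} using the mixed Monge-Amp\`ere inequality of Ko\l odziej and Dinew (see also \cite{GLZ}). The first half of our proof is the same mollification argument. In the second half we replace the mixed inequality by a rescaling.

\begin{lem}\label{lem:ac}
We have $\langle T\wedge\omega\rangle_\ac=T_\ac\wedge\omega$ and $\langle T^2\rangle_\ac=T_\ac^2$.
\end{lem}

\begin{proof}
The first identity holds because $\{u=-\infty\}$ has Lebesgue measure zero. For the second, let $u^\delta\searrow u$ be the usual mollifications, so that $\ddbar u^\delta\to T_\ac$ almost everywhere. The open set $\{u^\delta>-k\}$ contains $\{u>-k\}$, so
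$$(\ddbar\max(u^\delta,-k))^2\ge\one_{\{u>-k\}}(\ddbar u^\delta)^2 .$$
Let $\delta\to0$, using Fatou's lemma on the right. Restricting to $\{u>-k\}$ and letting $k\to\infty$, we get $\langle T^2\rangle\ge T_\ac^2$.

Conversely, write $\langle T^2\rangle_\ac=f\,dV$ in a chart. Almost every point is a Lebesgue point of $f$ and of $T_\ac$ at which the singular part of $T$ has density zero. Take such a point as the origin, and let $q$ be a quadratic polynomial with $\ddbar q=T_\ac(0)$. Let $T_r$ be $r^{-2}$ times the pull-back of $T$ by $z\mapsto rz$. As $r\to0$, the mass of $T_r-\ddbar q$ on the ball $B_2$ tends to zero, and $f(r\,\cdot)\to f(0)$ in $L^1(B_1)$. By the $\partial\overline\partial$-lemma on the ball, with the $L^1$ bound given by the open mapping theorem, $T_r$ has a plurisubharmonic potential $u_r$ with $u_r\to q$ in $L^1(B_1)$. Put
$$\delta_r=r+\|u_r-q\|_{L^1(B_1)}^{1/2},\qquad w_r=\max(u_r,q-\delta_r),\qquad E_r=\{u_r>q-\delta_r\}.$$
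Then $B_1\setminus E_r$ has measure at most $\delta_r$, and $w_r\to q$ locally uniformly in $B_1$ by Hartogs' lemma. By locality,
$$(\ddbar w_r)^2\ge\one_{E_r}\langle T_r^2\rangle\ge\one_{E_r}f(rz)\,dV .$$
Letting $r\to0$ gives $T_\ac(0)^2\ge f(0)\,dV$.
\end{proof}

\subsection{Existence and uniqueness}

We quote two classical theorems.
\begin{itemize}
\item \emph{The Nakai criterion} \cite{Buch,Lam}: a class $\ga\in\sP$ with $\ga\cdot C>0$ for all curves $C$ is K\"ahler.
\item \emph{Yau's theorem} \cite{Yau}: a K\"ahler class $\ga$ contains a unique K\"ahler form whose square is $(\ga^2/\be^2)\,\omega^2$.
\end{itemize}
With $P$ and $N$ as in \eqref{eq:decomp}, the class $P+\vep\be$ is therefore K\"ahler for every $\vep>0$. It contains a K\"ahler form $\theta_\vep$ with
$$\theta_\vep^2=c_\vep\,\omega^2,\qquad c:=\frac{P^2}{\be^2}=s^2+\ka,\qquad 0<c<c_\vep=c+O(\vep).$$
We will use the arithmetic-geometric mean inequality in the form
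\begin{equation}\label{eq:amgm}
\xi\wedge\eta\ge\sqrt{\xi^2\,\eta^2},
\end{equation}
valid pointwise for semi-positive $(1,1)$-forms $\xi$ and $\eta$.

\begin{prop}\label{prop:MA}
Exactly one closed positive current $\Theta\in P+N$ satisfies $\langle\Theta^2\rangle=c\,\omega^2$. It is $\Theta=[N]+\lim_{\vep\to0}\theta_\vep$.
\end{prop}

\begin{proof}
\emph{Existence.} The forms $\theta_\vep$ have bounded mass. So along a sequence $\vep\to0$, which we fix, they converge weakly to a closed positive current $\theta\in P$. For a constant K\"ahler form $\eta$ in a chart, \eqref{eq:amgm} gives $\theta_\vep\wedge\eta\ge\sqrt{c\,\omega^2\,\eta^2}$. This is linear in $\theta_\vep$, so it holds for $\theta$, and hence almost everywhere for $\theta_\ac$. Using a countable dense set of forms $\eta$, we see that at almost every $x$ it holds for all $\eta>0$ at once. Take $\eta=\theta_\ac(x)+t\omega(x)$ with $t>0$. Then
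$$\eta^2\ge\theta_\ac\wedge\eta\ge\sqrt{c\,\omega^2\,\eta^2}\quad\text{at }x,$$
so $\eta^2\ge c\,\omega^2$ there. Letting $t\to0$ and using Lemma \ref{lem:ac}, we obtain $\langle\theta^2\rangle\ge\theta_\ac^2\ge c\,\omega^2$. On the other hand, by \eqref{eq:mass},
$$\int_X\langle\theta^2\rangle\le\int_X\langle(\theta+\vep\omega)^2\rangle\le(P+\vep\be)^2\longrightarrow c\int_X\omega^2 .$$
Hence $\langle\theta^2\rangle=c\,\omega^2$. The current $\Theta=\theta+[N]$ agrees with $\theta$ outside a finite union of curves, which is pluripolar, so $\langle\Theta^2\rangle=c\,\omega^2$ as well.

\smallskip
\emph{Uniqueness.} Let $S\in P+N$ be any solution. Then $S_\ac^2=c\,\omega^2$ by Lemma \ref{lem:ac}, and so by \eqref{eq:amgm},
\begin{equation}\label{eq:key}
S\wedge\theta_\vep\ge S_\ac\wedge\theta_\vep\ge c\,\omega^2 .
\end{equation}
Define $u_\vep,u\in L^1(X)$, with mean zero for $\omega^2$, by
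$$\ddbar u_\vep=S+\vep\omega-\theta_\vep-[N],\qquad \ddbar u=S-\Theta .$$
The Green operator of $\omega$ is compact from measures to $L^1$, so $u_\vep\to u$ in $L^1$. By \eqref{eq:key},
$$\ddbar u_\vep\wedge\theta_\vep\ge-(c_\vep-c)\,\omega^2-[N]\wedge\theta_\vep .$$
Since $P\cdot N=0$, the right side is a negative measure of mass $(c_\vep-c)\be^2+\vep\,N\cdot\be=O(\vep)$. The left side has integral zero. Therefore
\begin{equation}\label{eq:TV}
\int_X\big|\ddbar u_\vep\wedge\theta_\vep\big|=O(\vep).
\end{equation}

The heat semigroup of $\theta_\vep$ commutes with its Laplacian and does not increase total variation. Applying it for a short time, we may replace $u_\vep$ by a smooth function, at $L^1$ distance less than $\vep$, for which \eqref{eq:TV} still holds. Let $v_\vep=\arctan u_\vep$. As $0<\arctan'\le1$ and $|v_\vep|\le\pi/2$, integration by parts gives
\begin{align*}
\frac{c_\vep}{2}\int_X|\partial v_\vep|^2_{\theta_\vep}\,\omega^2
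&=\int_X\sqrt{-1}\partial v_\vep\wedge\overline\partial v_\vep\wedge\theta_\vep
\le\int_X\sqrt{-1}\partial v_\vep\wedge\overline\partial u_\vep\wedge\theta_\vep\\
&=-\int_Xv_\vep\,\ddbar u_\vep\wedge\theta_\vep=O(\vep).
\end{align*}
We have $|\partial v_\vep|_\omega^2\le(\La_\omega\theta_\vep)|\partial v_\vep|^2_{\theta_\vep}$, where $\La_\omega$ is the trace. By the Cauchy-Schwarz inequality,
$$\Big(\int_X|\partial v_\vep|_\omega\,\omega^2\Big)^2\le\int_X(\La_\omega\theta_\vep)\,\omega^2\int_X|\partial v_\vep|^2_{\theta_\vep}\,\omega^2=O(\vep),$$
because $\int_X(\La_\omega\theta_\vep)\,\omega^2=2(P+\vep\be)\cdot\be$ is bounded. Since $v_\vep\to\arctan u$ in $L^1$, the distribution $d(\arctan u)$ vanishes. So $u$ is constant and $S=\Theta$.

Finally, every weak limit point of $\theta_\vep$ yields a solution, so the whole family converges.
\end{proof}

\begin{rem}
The conclusion of Proposition \ref{prop:MA} is a special case of \cite[Theorem A]{BEGZ}. The existence argument is Boucksom's proof of the Calabi-Yau theorem for nef classes \cite[\S4.1]{Bou02}, whose method he traces to Demailly. The uniqueness argument is modelled on Calabi's integration by parts \cite{Cal}. Testing against a bounded function of the unknown is the usual device for equations with measure data \cite{BG}, and the Cauchy-Schwarz passage from $\theta_\vep$ to $\omega$ is also a familiar one. The point is to compare $S$ with the smooth forms $\theta_\vep$ rather than with a second singular solution.
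\end{rem}

\begin{cor}\label{cor:solution}
Exactly one closed current $\sT\in\al$ satisfies
\begin{equation}\label{eq:unified}
\langle\sT^2\rangle-\ka\,\omega^2=2s\langle\sT\wedge\omega\rangle,\qquad\sT\ge s\omega .
\end{equation}
It is $\sT=s\omega+[N]+\lim_{\vep\to0}\theta_\vep$.
\end{cor}

\begin{proof}
Write $\sT=\Theta+s\omega$. By \eqref{eq:decomp} and multilinearity, \eqref{eq:unified} says that $\Theta$ is a closed positive current in $P+N$ with $\langle\Theta^2\rangle=(s^2+\ka)\,\omega^2$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:J}}

Take $\ka=0$, so that $\sigma_0=1/\mu>0$. If $\ga=\pi^*\al-D$ is big and nef, then $\ga^2>0$ and $\ga\cdot\pi^*\be\geq 0$, and the latter inequality is strict by the Hodge index theorem. The slope of $\ga$ is $1/\sigma(\ga)$, which is at least $1/s$ by Proposition \ref{prop:max}. The class $\al-N=P+s\be$ is K\"ahler and has slope $1/s$. Hence $\zeta_{min}=1/s$ and (1) holds. Semi-stability means that $(\al-\sigma_0\be)\cdot C\ge0$ for all curves $C$, so (2) is Corollary \ref{cor:semistable}.

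Corollary \ref{cor:solution} provides a K\"ahler current solving \eqref{eq:J}. For uniqueness it suffices to show that any K\"ahler current $\sT$ solving \eqref{eq:J} satisfies $\sT\ge s\omega$. Let $\la_1,\la_2>0$ be the eigenvalues of $\sT_\ac$ with respect to $\omega$. Taking absolutely continuous parts in \eqref{eq:J} and using Lemma \ref{lem:ac}, we find
$$\frac1{\la_1}+\frac1{\la_2}=\frac1s\qquad\text{almost everywhere}.$$
So $\la_1,\la_2>s$, and $\sT\ge\sT_\ac\ge s\omega$. \qed

\subsection{Proof of Theorem \ref{thm:dhym}}

Take $\ka=1$, so that $\sigma_0=\cot\vartheta$. By Proposition \ref{prop:max}, $\cot\theta_{min}=s$, and the supremum is attained by $N$. Equation \eqref{eq:dhym} is then the equation in \eqref{eq:unified}, so existence and uniqueness are Corollary \ref{cor:solution}. Lastly, $\al-\sigma_0\be\in\sP$ by Lemma \ref{lem:elem}, so this class is positive on all K\"ahler classes by \eqref{eq:hodge}. Semi-stability therefore reduces to the condition on curves, and Corollary \ref{cor:semistable} completes the proof. \qed

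\end{document}
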